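\documentclass[a4paper]{amsart}

\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage[margin=3cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\sprod}[2]{\langle #1, #2\rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Norm}[1]{\Big\lVert #1 \Big\rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\scrX}{\mathscr{X}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\begin{document}

\title[Littlewood--Paley inequalities for triangle buildings]
{A short proof of the Littlewood--Paley inequalities for triangle buildings}
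\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steger and Trojan proved $L^p$ estimates for the maximal function, the square
function and the martingale transforms of the two parameter filtration on the
boundary of a triangle building. We give a short proof of all three theorems, for
every thick, locally finite triangle building. Once a third one parameter
filtration is adjoined, finite algebraic identities reduce them to the classical
martingale inequalities. Neither almost orthogonality nor interpolation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a measure space with an increasing sequence $(\calF_k : k \in \ZZ)$ of
$\sigma$-fields, on each of which the measure is $\sigma$-finite, and write $\EE_k$
for the conditional expectations. For $p \in (1, \infty)$ one has the inequalities
of Doob, Burkholder and Stein,
\begin{align}
	\label{eq:doob}
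	\Norm{\sup_k \EE_k \abs{f}}_{L^p} &\leq \frac{p}{p-1} \norm{f}_{L^p}, \\
	\label{eq:burk}
	\Norm{\sum_{\abs{k} \leq N} \epsilon_k (\EE_k - \EE_{k-1}) f}_{L^p}
	&\leq C_p \norm{f}_{L^p}, \\
	\label{eq:stein}
	\Norm{\Big(\sum_m \abs{\EE_{k_m} f_m}^2\Big)^{1/2}}_{L^p}
	&\leq C_p \Norm{\Big(\sum_m \abs{f_m}^2\Big)^{1/2}}_{L^p},
\end{align}
where the signs $\epsilon_k$, the integers $k_m$ and the functions $f_m$ are
arbitrary (see \cite{burk} and \cite[Chapter IV]{topics}).\footnote{They are usually
stated for probability spaces. To get the $\sigma$-finite case, keep finitely many
indices, split the space into sets of finite measure from the smallest
$\sigma$-field, and add the $p$-th powers.} The third is a quick consequence of the
first. For $p \geq 2$ and $0 \leq w \in L^{(p/2)'}$ one uses
$\int \abs{\EE_{k_m} f_m}^2 w \leq \int \abs{f_m}^2 \sup_k \EE_k w$, and the case
$p < 2$ follows by duality.

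Now let $(\calF_{i,j} : i, j \in \ZZ)$ increase in each of two indices, and let
$\EE_{i,j}$ be the conditional expectations. The double differences are
\[
	d_{i,j} = \EE_{i,j} - \EE_{i-1,j} - \EE_{i,j-1} + \EE_{i-1,j-1},
\]
and the maximal function and the square function are
\[
	M^* f = \sup_{i, j \in \ZZ} \abs{\EE_{i,j} f}, \qquad
	S f = \Big(\sum_{i, j \in \ZZ} \abs{d_{i,j} f}^2\Big)^{1/2}.
\]
Most of the two parameter theory assumes the condition of Cairoli and Walsh
\cite{cw}, which can be written as
\begin{equation}
	\label{f4}
	\tag{$F_4$}
	\EE_{i,j} \EE_{i',j'} = \EE_{\min(i,i'), \min(j,j')}.
\end{equation}
It allows one to estimate $M^*$ and $S$ one index at a time, following Jessen,
Marcinkiewicz and Zygmund \cite{jmz} and M\'etraux \cite{met}.

In \cite{st}, Steger and Trojan studied a natural filtration for which \eqref{f4}
fails. It lives on the set $\Omega_0$ of boundary points of a triangle building that
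are opposite to a fixed one (see Section \ref{sec:2}). For the building of $\GL(3)$
over a local field, $\Omega_0$ is a Heisenberg group, but in general no group is
available. Our purpose is to give a short proof of their three main theorems. The
constants below depend only on $p$.

\begin{maintheorem}
	\label{thm:A}
	Let $p \in (1, \infty]$. Then $\norm{M^* f}_{L^p} \leq C_p \norm{f}_{L^p}$ for
	every $f \in L^p(\Omega_0)$.
\end{maintheorem}

\begin{maintheorem}
	\label{thm:B}
	Let $p \in (1, \infty)$. Then every $f \in L^p(\Omega_0)$ satisfies
	\[
		C_p^{-1} \norm{f}_{L^p} \leq \norm{S f}_{L^p} \leq C_p \norm{f}_{L^p}.
	\]
\end{maintheorem}

\begin{maintheorem}
	\label{thm:C}
	Let $p \in (1, \infty)$. Suppose that $a_{i,j}$ is $\calF_{i-1,j-1}$-measurable
	and $\abs{a_{i,j}} \leq M$ for all $i, j \in \ZZ$. Then for every
	$f \in L^p(\Omega_0)$ the series
	\[
		T f = \sum_{i, j \in \ZZ} a_{i,j} d_{i,j} f
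	\]
	converges unconditionally in $L^p(\Omega_0)$, and
	$\norm{T f}_{L^p} \leq C_p M \norm{f}_{L^p}$.
\end{maintheorem}

The only earlier proof known to us is the original one. It works with the
conditional expectations $A_i$ and $B_j$ of the two one parameter filtrations that
belong to the simple roots, and with their differences $L_i$ and $R_j$. A chain of
composition lemmas leads to a bound for $M^*$ by four iterated maximal functions, and
to almost orthogonality estimates between the operators $d_{i,j}$ and
$L_{i'} R_{j'}$. These are turned into $L^p$ bounds by the Cotlar--Stein lemma, a
reproducing formula, and the interpolation scheme of Duoandikoetxea and Rubio de
Francia \cite{dr}. The lower bound for $S$ also uses a quartic equation for $d_{i,j}$.

Our method is to add the filtration that belongs to the highest root, with
conditional expectations $Z_n$ and differences $H_n$. A counting argument shows that
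a three index version of \eqref{f4} does hold (Proposition \ref{prop:meet}). In
particular, $Z_n$ commutes with $A_i$ and $B_j$, and for $n = i + j$
\[
	\EE_{i,j} = A_i B_j Z_n.
\]
This gives Theorem \ref{thm:A}. Next, for the projections $Q_{i,j} = A_i B_j H_n$ we
prove that
\begin{align*}
	d_{i,j} &= Z_{n-1} (L_i R_j) + Q_{i,j} - A_{i-1} Q_{i,j-1}, \\
	(1 - q^{-1}) Q_{i,j} &= A_i B_j (L_i H_n) + A_i B_j A_{i-1} (R_{j+1} H_n),
\end{align*}
where $q$ is the order of the building. Each bracket on the right is a product of
two martingale differences, and only conditional expectations stand in front of it.
Thus \eqref{eq:burk} and \eqref{eq:stein} bound $S$ from above. A single duality
argument then yields both Theorem \ref{thm:C} and the lower bound.

We take the setting from \cite{st} and use none of its results, but we owe several
ideas to it. Lemma \ref{lem:plane} is a form of \cite[(2.1)]{st}, and the measures in
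Lemma \ref{lem:atoms} appear in the proof of \cite[Lemma 2.3]{st}. The use of the
products $L_i R_j$, inspired there by Stein and Street \cite{ss}, and the idea of
dualizing against a second square function also come from \cite{st}. Uniform counts
for embeddings of convex complexes into buildings are developed systematically in
\cite{bfl, lw}. On Heisenberg groups it is a familiar device to average over the
centre so that the other two directions commute, exactly or approximately; see for
example \cite[Section 5]{opp}. For multiparameter analysis on real nilpotent groups,
see Christ \cite{christ} and Ricci and Stein \cite{rs}.

Our bound \eqref{eq:max} for $M^*$ has three factors instead of four. By the standard
iteration of weak type inequalities \cite{fava}, it therefore gives a weak type
estimate on $L(\log L)^2$, where \cite{st} has $L(\log L)^3$.

\subsection{Notation}
We write $X \lesssim Y$ if $X \leq C Y$ with $C$ depending only on $p$, and we set
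$p' = p/(p-1)$. Triples are ordered coordinatewise, with minimum $s \wedge t$ and
maximum $s \vee t$. Identities between operators are meant on $L^p(\Omega_0)$ for
$1 \leq p < \infty$.

\section{Triangle buildings}
\label{sec:2}

\subsection{Coxeter complex}
Let $\lambda_1, \lambda_2$ be the fundamental co-weights of the root system $A_2$.
We write $(\xi, \eta)$ for $\xi \lambda_1 + \eta \lambda_2$, so that the co-weight
lattice is $P = \ZZ^2$, and we collect the three positive roots in the map
\[
	\alpha(\xi, \eta) = (\xi, \eta, \xi + \eta).
\]
A \emph{wall} is a line on which one of these roots has a constant integer value.
The walls cut the plane into equilateral triangles, called \emph{chambers}. The
resulting complex $\Sigma$ has vertex set $P$. We picture $\xi + \eta$ as the height.

For $t = (i, j, n) \in (\ZZ \cup \{\infty\})^3$ let
\[
	\Sigma_t = \{v \in \Sigma : \alpha(v) \leq t\}.
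\]
We call $t$ \emph{admissible} if $n \leq i + j$. If $s$ and $t$ are admissible, so is
$s \vee t$, but $s \wedge t$ need not be. For finite admissible $t$, the set
$\Sigma_t$ is the downward sector with apex $(i, j)$, cut off at height $n$. It is a
convex union of chambers, and each of its three defining bounds is attained at one of
the corners $(i, n-i)$ and $(n-j, j)$. Hence, for such $t$ and any triple $s$,
\begin{equation}
	\label{eq:incl}
	\Sigma_t \subset \Sigma_s \iff t \leq s.
\end{equation}

\subsection{The definition of triangle buildings}
A \emph{triangle building} is a simplicial complex $\scrX$ covered by copies of
$\Sigma$, called \emph{apartments}, such that any two simplices share an apartment
and any two apartments are isomorphic by a map fixing their intersection. We use the
complete apartment system, and we assume that $\scrX$ is thick and locally finite.
We need three standard facts (see \cite[Chapters 4 and 11]{ab}).
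\begin{enumerate}
	\item[(B1)] There is an integer $q \geq 2$ such that every edge lies in exactly
	$q + 1$ chambers.
	\item[(B2)] The neighbours of a vertex, sorted by type, are the points and the
	lines of a projective plane, with adjacency as incidence.
	\item[(B3)] Apartments are convex. So if two of them share a chamber, their
	intersection is, in either one, an intersection of closed half-planes bounded by
	walls.
\end{enumerate}

The boundary of $\scrX$ is the set of its sectors, two sectors being identified when
they share a subsector. Fix a boundary point $\omega_0$, and let $\Omega_0$ be the
set of boundary points $\omega$ opposite to it. This means that $\omega$ and
$\omega_0$ are represented by opposite sectors of an apartment. That apartment is
unique and is denoted by $[\omega, \omega_0]$. Let $\rho : \scrX \to \Sigma$ be the
retraction centred at $\omega_0$. It maps each $[\omega, \omega_0]$ isomorphically
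onto $\Sigma$, preserving types and taking the sectors that represent $\omega_0$ to
downward sectors. We denote the inverse map by
\[
	\phi_\omega : \Sigma \to [\omega, \omega_0].
\]

\subsection{Filtrations}
For a vertex $x$ of $\scrX$ put
$E_x = \{\omega \in \Omega_0 : x \in [\omega, \omega_0]\}$. Given
$\lambda = (i, j) \in P$, the sets $E_x$ with $\rho(x) = \lambda$ form a countable
partition of $\Omega_0$. They generate the $\sigma$-field
$\calF_\lambda = \calF_{i,j}$. As in \cite{st}, we equip $\Omega_0$ with the
$\sigma$-field generated by all the $\calF_\lambda$, and with the measure $\pi$ given
by
\begin{equation}
	\label{eq:pi}
	\pi(E_x) = q^{-2(i+j)} \qquad \text{if } \rho(x) = (i, j).
\end{equation}
This is the setting of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

We now introduce a third index. For a finite admissible $t = (i, j, n)$ write
$\omega \sim_t \omega'$ if $\phi_\omega = \phi_{\omega'}$ on $\Sigma_t$. For any
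$\omega, \omega' \in \Omega_0$, the set on which $\phi_\omega$ and $\phi_{\omega'}$
agree is $\rho([\omega, \omega_0] \cap [\omega', \omega_0])$. It contains a downward
sector, so by (B3) it equals $\Sigma_\delta$ for some triple
$\delta = \delta(\omega, \omega')$. By \eqref{eq:incl},
\begin{equation}
	\label{eq:delta}
	\omega \sim_t \omega' \iff t \leq \delta(\omega, \omega').
\end{equation}
In particular, $\phi_\omega(\lambda) = \phi_{\omega'}(\lambda)$ if and only if
$\omega \sim_{\alpha(\lambda)} \omega'$. Since $t \leq \alpha(i, j)$, every class of
$\sim_t$ is a union of atoms of $\calF_{i,j}$. Let $\calF_t$ be the $\sigma$-field
whose atoms are these classes, and let $\EE_t$ be its conditional expectation. Then
$\calF_t$ increases with $t$, and
\[
	\calF_{i,j} = \calF_{i,j,i+j}.
\]
By \eqref{eq:delta}, the intersection of an atom of $\calF_s$ with an atom of
$\calF_t$ is either empty or an atom of $\calF_{s \vee t}$.

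\begin{lemma}
	\label{lem:atoms}
	If $t = (i, j, n)$ is finite and admissible, then every atom of $\calF_t$ has
	measure $q^{-\nu(t)}$, where $\nu(t) = i + j + n$.
\end{lemma}
\begin{proof}
	Let $s$ and $s'$ be finite admissible triples, with $s'$ obtained by raising one
	coordinate of $s$ by $1$. We claim that an atom $U$ of $\calF_s$ contains at most
	$q$ atoms of $\calF_{s'}$. Since $\Sigma_s \subsetneq \Sigma_{s'}$ are convex
	unions of chambers, $\Sigma_{s'}$ contains adjacent chambers $c_0$ and $c$ with
	$c_0 \subset \Sigma_s$ and $c \not\subset \Sigma_s$. The chamber
	$\phi_\omega(c_0)$ is the same for all $\omega \in U$, so (B1) leaves at most $q$
	choices for $\phi_\omega(c)$. If $\omega, \omega' \in U$ give the same choice,
	then $\Sigma_{\delta(\omega, \omega')}$ contains $\Sigma_s$ and a vertex of
	$\Sigma_{s'} \setminus \Sigma_s$. Hence $\delta(\omega, \omega') \geq s'$, which
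	proves the claim.

	Put $k = i + j - n$. In $k$ such steps we can pass from $t$ to $(i, j, i+j)$. So
	by \eqref{eq:pi} every atom of $\calF_t$ has measure at most
	$q^k q^{-2(i+j)} = q^{-\nu(t)}$. We can also pass in $k$ steps from $(n-j, j, n)$
	to $t$. So every atom of $\calF_{n-j,j}$ is a union of at most $q^k$ atoms of
	$\calF_t$. Its measure is $q^{-2n} = q^k q^{-\nu(t)}$, so each of them attains
	the upper bound.
\end{proof}

If $t$ is admissible but possibly infinite, then $t^N = t \wedge (2N, 2N, N)$ is
finite and admissible for large $N$. We let $\calF_t$ be generated by the increasing
$\sigma$-fields $\calF_{t^N}$. By the martingale convergence theorem, $\EE_{t^N}$
tends strongly to the corresponding expectation $\EE_t$. The following proposition
replaces \eqref{f4}.

\begin{proposition}
	\label{prop:meet}
	If $s$, $t$ and $s \wedge t$ are admissible, then
	$\EE_s \EE_t = \EE_{s \wedge t}$.
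\end{proposition}
\begin{proof}
	Since $(s \wedge t)^N = s^N \wedge t^N$ and all the operators are contractions,
	we may assume that $s$ and $t$ are finite. Let $V$ be an atom of $\calF_t$, and
	let $G$ be the atom of $\calF_{s \wedge t}$ containing it. As
	$\nu(s \vee t) + \nu(s \wedge t) = \nu(s) + \nu(t)$, Lemma \ref{lem:atoms} gives
	\[
		\pi(U \cap V) \leq q^{-\nu(s \vee t)} = \frac{\pi(U) \pi(V)}{\pi(G)}
	\]
	for every atom $U \subset G$ of $\calF_s$. Summed over these $U$, both ends give
	$\pi(V)$, so equality holds for each $U$. Therefore
	$\EE_s \ind{V} = \pi(V) \pi(G)^{-1} \ind{G} = \EE_{s \wedge t} \ind{V}$, and
	$\EE_s \EE_t = \EE_{s \wedge t} \EE_t = \EE_{s \wedge t}$.
\end{proof}

Each positive root gives a one parameter filtration. We denote the expectations and
their differences by
\begin{align*}
	A_i &= \EE_{i, \infty, \infty}, &
	B_j &= \EE_{\infty, j, \infty}, &
	Z_n &= \EE_{\infty, \infty, n}, \\
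	L_i &= A_i - A_{i-1}, &
	R_j &= B_j - B_{j-1}, &
	H_n &= Z_n - Z_{n-1}.
\end{align*}
The triples $(i, \infty, n)$ and $(\infty, j, n)$ are always admissible. So
Proposition \ref{prop:meet} shows that \emph{every $Z_n$ commutes with every $A_i$
and every $B_j$}, a fact we use without further comment, and that
\begin{equation}
	\label{eq:product}
	A_i B_j Z_n = B_j A_i Z_n = \EE_{i,j,n} \qquad \text{if } n \leq i + j.
\end{equation}
For $n = i + j$ we define the projection
\[
	Q_{i,j} = \EE_{i,j,n} - \EE_{i,j,n-1} = A_i B_j H_n.
\]

\begin{lemma}
	\label{lem:plane}
	For all $i, j \in \ZZ$ we have $Q_{i,j} A_{i-1} Q_{i,j} = q^{-1} Q_{i,j}$.
\end{lemma}
\begin{proof}
	Let $n = i + j$ and $f = Q_{i,j} f$. Thus $f$ has a constant value $f(v)$ on each
	$E_v$ with $\rho(v) = (i, j)$, and it has mean zero on each atom of
	$\calF_{i,j,n-1}$. By \eqref{eq:product},
	$A_{i-1} f = A_{i-1} B_{j+1} Z_n f = \EE_{i-1,j+1} f$. Since
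	$Q_{i,j} = Q_{i,j} \EE_{i,j}$, it suffices to show that
	$\EE_{i,j} \EE_{i-1,j+1} f = q^{-1} f$.

	Fix $\omega \in \Omega_0$, and put $x = \phi_\omega(i-1, j)$ and
	$u = \phi_\omega(i, j)$. Let $\Pi$ be the set of the $q^2$ vertices $v$ with
	$\rho(v) = (i, j)$ and $E_v \subset E_x$. They are neighbours of $x$ of one type,
	and we regard them as points of the projective plane at $x$.

	If $\rho(v) = (i, j)$ and $\rho(\ell) = (i-1, j+1)$, then $E_v \cap E_\ell$ is
	either empty or an atom of $\calF_{i,j+1,n}$, of measure
	$q^{-1} \pi(E_v) = q^{-1} \pi(E_\ell)$. Hence $E_u$ meets exactly $q$ of the sets
	$E_\ell$, say $E_{\ell_1}, \ldots, E_{\ell_q}$. They lie in $E_x$, each set
	$\Pi_k = \{v \in \Pi : E_v \cap E_{\ell_k} \neq \emptyset\}$ has $q$ elements, and
	\begin{equation}
		\label{eq:twosteps}
		\EE_{i,j} \EE_{i-1,j+1} f(\omega)
		= q^{-2} \sum_{k=1}^q \sum_{v \in \Pi_k} f(v).
	\end{equation}
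	Further, let $\ell_0 = \phi_\omega(i, j-1)$, and let $\Pi_0 \subset \Pi$ consist
	of the $q$ points $v$ for which $E_v$ lies in the atom of $\calF_{i,j,n-1}$
	containing $\omega$.

	Each of $(i, j-1)$ and $(i-1, j+1)$ spans a chamber with $(i-1, j)$ and $(i, j)$.
	Therefore $\ell_0, \ldots, \ell_q$ are distinct lines of the plane, and the points
	of $\Pi_k$, which include $u$, lie on $\ell_k$. By (B2), the $q + 1$ sets
	$\Pi_k \setminus \{u\}$ are disjoint. As $(q+1)(q-1) = q^2 - 1$, they partition
	$\Pi \setminus \{u\}$. So the double sum in \eqref{eq:twosteps} equals
	\[
		q f(u) + \sum_{v \in \Pi \setminus \Pi_0} f(v).
	\]
	The last sum is zero, because the sets $E_v$ in it make up a union of atoms of
	$\calF_{i,j,n-1}$.
\end{proof}

\section{Littlewood--Paley theory}

\subsection{Maximal functions}
Put $A^* f = \sup_i A_i \abs{f}$, and define $B^*$ and $Z^*$ in the same way.

\begin{proof}[Proof of Theorem \ref{thm:A}]
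	The case $p = \infty$ is trivial. For $p < \infty$, \eqref{eq:product} gives
	$\abs{\EE_{i,j} f} \leq A_i B_j Z_{i+j} \abs{f}$, whence
	\begin{equation}
		\label{eq:max}
		M^* f \leq A^* B^* Z^* f.
	\end{equation}
	By \eqref{eq:doob}, the theorem holds with $C_p = (p')^3$.
\end{proof}

\subsection{Square functions}
We call a family of operators $(Y_\lambda : \lambda \in P)$ \emph{square bounded} if
for all $p \in (1, \infty)$ and $f \in L^p(\Omega_0)$
\[
	\Norm{\Big(\sum_{\lambda \in P} \abs{Y_\lambda f}^2\Big)^{1/2}}_{L^p}
	\lesssim \norm{f}_{L^p}.
\]
This property is preserved by linear combinations of families, and by reindexing
with a bijection of $P$.

\begin{lemma}
	\label{lem:rules}
	\leavevmode
	\begin{enumerate}
		\item[(i)] The families $(L_k R_l)$, $(L_k H_l)$ and $(R_k H_l)$, indexed by
		$(k, l) \in P$, are square bounded.
		\item[(ii)] If $(Y_\lambda)$ is square bounded, then so are
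		$(A_{k(\lambda)} Y_\lambda)$, $(B_{k(\lambda)} Y_\lambda)$ and
		$(Z_{k(\lambda)} Y_\lambda)$, for any function $k : P \to \ZZ$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	For any signs $\epsilon_k$ and $\epsilon'_l$, two applications of
	\eqref{eq:burk} give
	\[
		\Norm{\sum_{\abs{k}, \abs{l} \leq N} \epsilon_k \epsilon'_l L_k R_l f}_{L^p}^p
		= \Norm{\Big(\sum_{\abs{k} \leq N} \epsilon_k L_k\Big)
		\Big(\sum_{\abs{l} \leq N} \epsilon'_l R_l\Big) f}_{L^p}^p
		\lesssim \norm{f}_{L^p}^p.
	\]
	Average over the signs, use the two parameter Khintchine inequality
	\cite[Appendix D]{singular}
	\[
		\Big(\sum_{k,l} \abs{c_{k,l}}^2\Big)^{p/2} \lesssim
		\operatorname*{Ave}_{\epsilon, \epsilon'}
		\Big\lvert \sum_{k,l} \epsilon_k \epsilon'_l c_{k,l} \Big\rvert^p,
	\]
	and let $N \to \infty$. The other two families in (i) are treated identically.
	Part (ii) is \eqref{eq:stein} applied to the functions $Y_\lambda f$.
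\end{proof}

\begin{proposition}
	\label{prop:Q}
	The family $(Q_\lambda : \lambda \in P)$ is square bounded.
\end{proposition}
\begin{proof}
	Let $Q = Q_{i,j}$ and $n = i + j$. Multiplying $Q$ on the right by $A_i$,
	$B_{j+1}$, $Z_n$ or $H_n$ does not change it. So \eqref{eq:product} and Lemma
	\ref{lem:plane} give
	\begin{align*}
		Q A_{i-1} B_{j+1} &= Q A_{i-1} B_{j+1} Z_n = Q B_{j+1} A_{i-1} Z_n = Q A_{i-1}, \\
		Q A_{i-1} B_j &= Q A_{i-1} A_i B_j H_n = Q A_{i-1} Q = q^{-1} Q.
	\end{align*}
	Subtracting, we get $Q A_{i-1} R_{j+1} = Q A_{i-1} - q^{-1} Q$. We add
	$Q L_i = Q - Q A_{i-1}$ and obtain
	\[
		(1 - q^{-1}) Q = Q L_i + Q A_{i-1} R_{j+1}
		= A_i B_j (L_i H_n) + A_i B_j A_{i-1} (R_{j+1} H_n).
	\]
	The maps $(i, j) \mapsto (i, i+j)$ and $(i, j) \mapsto (j+1, i+j)$ are bijections
	of $P$, and $1 - q^{-1} \geq 1/2$. The result now follows from Lemma
	\ref{lem:rules}.
\end{proof}

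\section{Double differences}

Along with $d_{i,j}$ we use the operator
$\tilde{d}_{i,j} = d_{i,j} + Q_{i-1,j} + Q_{i,j-1}$. Written out, with $n = i + j$,
it is
\begin{equation}
	\label{eq:tilde}
	\tilde{d}_{i,j}
	= \EE_{i,j,n} - \EE_{i-1,j,n-2} - \EE_{i,j-1,n-2} + \EE_{i-1,j-1,n-2}.
\end{equation}

\begin{proposition}
	\label{prop:d}
	The families $(d_\lambda)$ and $(\tilde{d}_\lambda)$ are square bounded, and
	$\tilde{d}_\lambda d_\lambda = d_\lambda$ for all $\lambda \in P$.
\end{proposition}
\begin{proof}
	Let $\lambda = (i, j)$ and $n = i + j$. By \eqref{eq:product},
	\begin{equation}
		\label{eq:d}
		d_\lambda = A_i B_j Z_n - (A_{i-1} B_j + A_i B_{j-1}) Z_{n-1}
		+ A_{i-1} B_{j-1} Z_{n-2}.
	\end{equation}
	Substituting $Z_n = Z_{n-1} + H_n$ and $Z_{n-2} = Z_{n-1} - H_{n-1}$, we get
	\[
		d_\lambda = Z_{n-1} (L_i R_j) + Q_{i,j} - A_{i-1} Q_{i,j-1}.
	\]
	By Lemma \ref{lem:rules} and Proposition \ref{prop:Q}, the family $(d_\lambda)$
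	is square bounded, and hence so is $(\tilde{d}_\lambda)$.

	Next, \eqref{eq:d} and \eqref{eq:product} show that
	$Z_{n-2} d_\lambda = L_i R_j Z_{n-2} = R_j L_i Z_{n-2}$. Since
	$A_{i-1} L_i = 0$ and $B_{j-1} R_j = 0$, it follows that
	\[
		A_{i-1} Z_{n-2} d_\lambda = B_{j-1} Z_{n-2} d_\lambda = 0.
	\]
	By \eqref{eq:product}, each of the last three terms of \eqref{eq:tilde} has
	$A_{i-1} Z_{n-2}$ or $B_{j-1} Z_{n-2}$ as a right factor. Thus
	$\tilde{d}_\lambda d_\lambda = \EE_\lambda d_\lambda = d_\lambda$.
\end{proof}

\subsection{Martingale transforms}

\begin{proof}[Proof of Theorem \ref{thm:C}]
	Put $h_\lambda = a_\lambda d_\lambda f$. The function $a_\lambda$ is measurable
	for all four $\sigma$-fields in \eqref{eq:tilde}, so
	$\tilde{d}_\lambda h_\lambda = a_\lambda \tilde{d}_\lambda d_\lambda f
	= h_\lambda$. Moreover, $\tilde{d}_\lambda$ is self-adjoint. Therefore, for a
	finite set $F \subset P$ and $g \in L^{p'}(\Omega_0)$,
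	\[
		\Big\lvert \sum_{\lambda \in F} \sprod{h_\lambda}{g} \Big\rvert
		= \Big\lvert \sum_{\lambda \in F}
		\sprod{h_\lambda}{\tilde{d}_\lambda g} \Big\rvert
		\leq
		\Norm{\Big(\sum_{\lambda \in F} \abs{h_\lambda}^2\Big)^{1/2}}_{L^p}
		\Norm{\Big(\sum_{\lambda \in P}
		\abs{\tilde{d}_\lambda g}^2\Big)^{1/2}}_{L^{p'}}.
	\]
	As $(\tilde{d}_\lambda)$ is square bounded, we conclude that
	\begin{equation}
		\label{eq:dual}
		\Norm{\sum_{\lambda \in F} a_\lambda d_\lambda f}_{L^p} \lesssim
		M \Norm{\Big(\sum_{\lambda \in F} \abs{d_\lambda f}^2\Big)^{1/2}}_{L^p}.
	\end{equation}
	By Proposition \ref{prop:d}, $\norm{S f}_{L^p} \lesssim \norm{f}_{L^p}$. So by
	dominated convergence the right-hand side of \eqref{eq:dual} is arbitrarily small
	for all $F$ disjoint from a large enough finite set. Hence the series converges
	unconditionally, and
	\begin{equation}
		\label{eq:TS}
		\norm{T f}_{L^p} \lesssim M \norm{S f}_{L^p} \lesssim M \norm{f}_{L^p},
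	\end{equation}
	as required.
\end{proof}

For each $m \geq 1$, the family $(d_\lambda^m)$ is square bounded by \eqref{eq:d},
Proposition \ref{prop:d} and Lemma \ref{lem:rules}(ii), with a constant that also
depends on $m$. So the same proof applies to $\sum_\lambda a_\lambda d_\lambda^m$,
which is the form stated in \cite[Theorem 4]{st}.

\subsection{Martingale square function}

\begin{proof}[Proof of Theorem \ref{thm:B}]
	Take $a_\lambda = 1$ for all $\lambda$. By \eqref{eq:TS}, we only have to check
	that $T f = f$. The sum over a square telescopes:
	\[
		\sum_{-3N < i, j \leq N} d_{i,j} f
		= \EE_{N,N} f - \EE_{-3N,N} f - \EE_{N,-3N} f + \EE_{-3N,-3N} f.
	\]
	As $N \to \infty$, the first term tends to $f$ in $L^p(\Omega_0)$ by the
	martingale convergence theorem. If $f$ is also integrable, then \eqref{eq:pi}
	gives
	\[
		\norm{\EE_{i,j} f}_{L^p}
		\leq \norm{\EE_{i,j} f}_{L^\infty}^{1/p'} \norm{\EE_{i,j} f}_{L^1}^{1/p}
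		\leq q^{2(i+j)/p'} \norm{f}_{L^1},
	\]
	so the other three terms tend to zero. Since the expectations are contractions,
	this extends by density to every $f \in L^p(\Omega_0)$.
\end{proof}

\appendix
\section{The Heisenberg group and its abelian model}

This appendix is not used in the proofs. Let $q$ be a prime and let $\scrX$ be the
building of $\GL(3, \QQ_q)$. Then $\Omega_0$ is the Heisenberg group over $\QQ_q$
(see \cite[Appendix A]{st}), with the product
\[
	(x, y, z)(x', y', z') = (x + x', y + y', z + z' + x y').
\]
In suitable coordinates the atoms of $\calF_{i,j,n}$ are the left cosets of
\[
	K_{i,j,n} = q^i \ZZ_q \times q^j \ZZ_q \times q^n \ZZ_q.
\]
This set is a subgroup exactly when $(i, j, n)$ is admissible. The operators $A_i$,
$B_j$ and $Z_n$ average over its three factors, the last of which is central.
Proposition \ref{prop:meet} corresponds to the equality
$K_s K_t = K_{s \wedge t}$.

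Now use instead the additive cosets of the same sets in the abelian group $\QQ_q^3$.
Lemma \ref{lem:atoms} and Proposition \ref{prop:meet} still hold, and so does Theorem
\ref{thm:A}. However, the function
$f = \ind{K_{0,0,N}} - q^{-1} \ind{K_{0,0,N-1}}$ satisfies $d_{i,N-i} f = f$ for
$0 \leq i \leq N$. Thus $S f \geq \sqrt{N+1}\, \abs{f}$, and Theorem \ref{thm:B}
fails. So Proposition \ref{prop:meet} alone cannot bound the square function. In our
proof the non-commutativity enters through Lemma \ref{lem:plane}.

\end{document}
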